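\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\gO}{\mathfrak{O}}
\newcommand{\OK}{\gO_K}
\newcommand{\OL}{\gO_L}
\newcommand{\OF}{\gO_F}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\ALK}{\A_{L/K}}
\newcommand{\ALF}{\A_{L/F}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aug}{\operatorname{aug}}
\newcommand{\Map}{\operatorname{Map}}

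\begin{document}

\title[Galois Module Structure and Tame Inertia]{Integral Galois Module
Structure for Wild Extensions with Nontrivial Tame Inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be a Galois extension of local fields with residue
characteristic $p$ and ramification index $eq$, where $q$ is a power of
$p$ and $p\nmid e$. Suppose that $e>1$, $q\ge5$ and $(p,e)\ne(2,3)$, and
in characteristic zero that no wild step is almost maximally ramified.
With no further hypothesis on the Galois group, we determine when the
valuation ring $\OL$ is free over its associated order. This happens if
and only if $\OL$ or its maximal ideal is free over a Hopf order, and we
give an equivalent condition on the conjugates of a uniformizer.
Freeness forces the wild ramification numbers to be all $1$ or all $-1$
modulo $eq$, and it forces the wild part of $L/K$ to have a Galois
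scaffold.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field which is complete for a discrete valuation and has
perfect residue field of characteristic $p>0$. Its own characteristic
may be $0$ or $p$. Let $L/K$ be a finite Galois extension with group
$G$, and denote the valuation ring, maximal ideal and normalized
valuation of $L$ by $\OL$, $\gP_L$ and $v_L$. The local Leopoldt problem
asks for which $L/K$ the ring $\OL$ is free over its associated order
$$ \ALK=\{\alpha\in K[G]\mid \alpha\OL\subseteq\OL\}. $$

By Noether's theorem this holds for all tame extensions. In the wild
case the known answers concern particular groups or particular families;
see \cite{Th} for a survey. Degree $p$ is treated in
\cite{BF,BBF,Ai2,dST}. For larger $p$-groups, Byott and Elder \cite{BE}
and Byott, Childs and Elder \cite{BCE} give criteria in the presence of
a Galois scaffold, and Byott \cite{By} and Bondarko \cite{Bo1,Bo2,Bo3}
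give necessary conditions, mainly for abelian extensions. When the
inertia group is not a $p$-group, there are results for dihedral
extensions of degree $2p$ \cite{Fe}, for cyclic inertia over an
absolutely unramified base \cite{Be1}, for Carlitz extensions
\cite{Ai1}, and for weakly ramified extensions \cite{Jo}.

This paper treats arbitrary extensions whose inertia group is not a
$p$-group. Let $G_u$ be the lower ramification groups, and put
$$ q=|G_1|=p^n,\qquad e=[G_0:G_1]. $$
The {\em wild ramification numbers} are the $u\ge1$ with
$G_u\ne G_{u+1}$. We assume throughout that each of them satisfies
\begin{equation}\label{hyp}
 (1-1/p)\,u\,|G_u|\le v_L(p)-eq .
\end{equation}
This is no restriction in characteristic $p$. In characteristic $0$ and
degree $p$, it is the usual condition that the ramification is not
almost maximal.

\begin{defn}
Let $\eps=\pm1$ and choose $x\in L$ with $v_L(x)=-\eps$. Let $\R_\eps$
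be the $\OL$-algebra of functions $G_1\to\OL$, under pointwise
operations, generated by
$$ \sigma\longmapsto \sigma(x)-x. $$
We say that $L/K$ has {\em type $\eps$} if $\R_\eps$ is spanned over
$\OL$ by functions with values in $K$.
\end{defn}

The algebra $\R_\eps$ does not depend on $x$, so the type can be tested
by linear algebra on the conjugates of any one uniformizer. For example,
a weakly ramified extension has type $1$, since $\R_1$ then consists of
all functions $G_1\to\OL$. Our main result is as follows.

\begin{theorem}\label{main}
Let $L/K$ be a finite Galois extension satisfying {\rm(\ref{hyp})}, with
$e>1$ and $q\ge5$. If $(p,e)\ne(2,3)$, then the following are
equivalent:
\begin{itemize}
\item[(i)] $\OL$ is free over $\ALK$;
\item[(ii)] $\OL$ or $\gP_L$ is free over a Hopf order in $K[G]$;
\item[(iii)] $L/K$ has type $-1$ or type $1$.
\end{itemize}
These conditions imply
\begin{itemize}
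\item[(iv)] the wild ramification numbers are all congruent to $-1$, or
all congruent to $1$, modulo $eq$.
\end{itemize}
If $(p,e)=(2,3)$, we still have
{\rm(iii)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(i)}$\Rightarrow${\rm(iv)}.
\end{theorem}

The proof also determines the associated order
(Proposition \ref{suff}). We record three consequences.

\begin{corollary}\label{frob}
Suppose that {\rm(\ref{hyp})} holds, $e>1$ and $q\ge5$. If $\OL$ is free
over $\ALK$, then $G_0$ is a Frobenius group with kernel $G_1$. In
particular, $\OL$ is never free over $\ALK$ if $G_0$ has nontrivial
centre or if $e\nmid q-1$.
\end{corollary}

Thus in characteristic $p\ge5$ the conclusion of Leopoldt's theorem
\cite{Le} fails for every wildly ramified abelian extension whose
ramification index is not a power of $p$.

\begin{corollary}\label{scaf}
Suppose that {\rm(\ref{hyp})} holds, $e>1$, $q\ge5$ and $(p,e)\ne(2,3)$.
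If $\OL$ is free over $\ALK$, then $L/L^{G_1}$ has a Galois scaffold in
the sense of \cite{BCE}.
\end{corollary}

\begin{corollary}\label{affine}
Let $K$ have characteristic $p$ and contain $\F_q$, where $q\ge5$, and
let $e>1$ divide $q-1$. Let $L=K(y)$, where
$$ (y^q-y)^e=a\in K,\qquad v_K(a)=-b<0,\qquad (b,pe)=1. $$
Then $\OL$ is free over $\ALK$ if and only if $b\equiv\pm1\pmod{eq}$.
\end{corollary}

\subsection{Byott and Elder's result for $p$-extensions}
For $e=1$, the extensions in Corollary \ref{affine} are among those
studied in \cite{BE}. There $\OL$ is free precisely when the residue of
$b$ modulo $q$ lies in a set $\mathcal S(q)$. This set contains all
divisors of $p^d-1$ for $d\le n$, and in general it has further
elements. Theorem \ref{main} shows that any nontrivial tame inertia
eliminates every residue except $\pm1$. Moreover the scaffold, which is
an input in \cite{BE,BCE}, becomes a consequence of freeness.

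We do not solve the problem for $e=1$ or $q\le4$, and we do not decide
whether (i) implies (iii) when $(p,e)=(2,3)$. Some lower bound on $q$ is
needed. If $q=2$ and $L/K$ is totally ramified, then $\OL$ is a sum of
eigenlattices of rank $2$, each free over its ring of multipliers, so
(i) always holds. Some condition like (\ref{hyp}), which excludes
absolutely unramified base fields, is also needed, since by Leopoldt's
theorem (i) holds for cyclotomic extensions of $\Q_p$.

\section{Proof of Main Theorem and its Corollaries}

We assume (\ref{hyp}), $e>1$ and $q\ge5$ from now on. Sufficiency of
(iii) is proved in \S\ref{s-hopf}. For the converse, we find an explicit
free generator in \S\ref{s-order} and use it to obtain (iv) in
\S\ref{s-num}. In \S\ref{s-type} we show that a scalar multiple of
$\ALK\cap K[G_1]$ is closed under coefficientwise multiplication, and
deduce (iii). The use of this multiplication, and of the filtration
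$\pi^dX$ below, is due to Bondarko \cite{Bo1,Bo2}.

\subsection{Ramification}
Put $P=G_1$, $N=eq$, $F=L^P$, $K_0=L^{G_0}$ and $v=v_L$, and let $t$ be
a uniformizer of $K$. Choose a complement $C$ to $P$ in $G_0$, and
uniformizers $\pi$ of $L$ and $\varpi$ of $F$ with $\pi^e\in L^C$ and
$\varpi^e\in K_0$. The eigenspaces of $C$ on $L$ are
$L^{(j)}=\pi^jL^C$ for $j\in\Z/e\Z$. For $\sigma\in P$ put
$i(\sigma)=v(\sigma\pi-\pi)-1$. We write $\aug$ for the augmentation map
of a group algebra.

Refine the ramification filtration to a chain
$1=P_0\subset\dots\subset P_n=P$ of normal subgroups of $P$ with
$|P_k|=p^k$. If $e=2$ we take the $P_k$ to be normal in $G_0$, which is
possible because $C$ is diagonalizable on each $G_u/G_{u+1}$. Let
$L_k=L^{P_k}$, with valuation $v_k$, valuation ring $\gO_k$ and maximal
ideal $\gP_k$. Choose $\sigma_k\in P_{k+1}\setminus P_k$ and put
$$ q_k=p^{n-k},\quad b_k=i(\sigma_k),\quad
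 d_k=(p-1)\sum_{j<k}p^jb_j,\quad T_k=\sum_{\sigma\in P_k}\sigma . $$
Thus $b_0\ge\dots\ge b_{n-1}$, and (\ref{hyp}) gives
\begin{equation}\label{hypk}
 (p-1)b_k\le v_k(p)-eq_k\qquad(0\le k<n).
\end{equation}

We use the following standard facts \cite[III \S3, IV \S\S1--2]{Se},
\cite[III.2.3]{FV}. The $b_k$ are congruent modulo $p$, and by
(\ref{hypk}) they are prime to $p$. An element $\sigma\in P\setminus P_k$
has ramification number $i(\sigma)$ on $L_k$ too, so for $z\in L_k$,
\begin{equation}\label{sig}
 v_k((\sigma-1)z)\ge v_k(z)+i(\sigma),
 \quad\mbox{with equality if }p\nmid v_k(z).
\end{equation}
The formula for the different gives
\begin{equation}\label{tr}
 T_k\gP_L^h=\gP_k^{\lceil (h+d_k)/p^k\rceil},\qquad
 v(T_kz)=v(z)+d_k\ \mbox{ if }p^k\mid v(z)+d_k,
\end{equation}
and similarly for the traces in $L_k/L_{k+1}$ and $L/K_0$.

Let $r$ be the least non-negative residue of $-d_n$ modulo $q$, and put
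$$ \theta=\pi^r,\qquad r_k=(r+d_k)/p^k=v_k(T_k\theta). $$
For $k<n$ we have $r_k\equiv b_k\equiv r\not\equiv0\pmod p$.

\begin{lemma}\label{summand}
Every nonzero $\OK[P]$-direct summand of $\OL$ has nonzero
$P$-invariants. Every $\OK$-order in $K[P]$ which preserves $\OL$ is a
local ring.
\end{lemma}
\begin{proof}
We claim that for $H=P_{k+1}/P_k$, every nonzero $\OK[H]$-direct summand
of $\gO_k$ has nonzero $H$-invariants. This is clear in characteristic
$p$, so let $K$ have characteristic $0$.

For $0\le V<eq_k$ with $V\equiv b_k\pmod p$, choose $z_V\in L_k$ of
valuation $V$, and put $M_V=\gO_k\cap K[H]z_V$. The valuations of the
$(\sigma_k-1)^jz_V$ with $0\le j<p$ form a complete set of residues
modulo $eq_k$. Hence $\gO_k$ is a direct sum of copies of the $M_V$. If
$\gamma\ne0,1$ is an idempotent of $K[H]$, its coefficient of
$(\sigma_k-1)^{p-1}$ is $p^{-1}$ times a sum of between $1$ and $p-1$
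roots of unity of order dividing $p$. This sum is a unit, so
$$ v_k(\gamma z_V)\le V+(p-1)b_k-v_k(p)<0. $$
Thus $M_V$ is indecomposable, and the claim follows from the
Krull--Schmidt theorem.

The first assertion follows by induction on $k$. If a nonzero idempotent
$\gamma\in K[P]$ preserves $\OL$, then the claim also gives
$\gamma\gO_k\ne0$ for all $k$, because $H$ is central in $P/P_k$. Hence
$\aug(\gamma)=1$. This cannot hold for both $\gamma$ and $1-\gamma$, so
$\gamma=1$.
\end{proof}

\subsection{Hopf orders}\label{s-hopf}
We identify $f\in\Map(P,L)$ with $\sum_\sigma f(\sigma)\sigma$, but
products of elements regarded as functions are always pointwise.
Elements of $L$ are regarded as constant functions, and $\hat z$ denotes
the function $\sigma\mapsto\sigma z$.

Fix $\eps=\pm1$, and put $x=\pi^{-\eps}$, $\zeta=\hat x-x$ and
$\R=\OL[\zeta]$. Then $\R$ has basis $1,\zeta,\dots,\zeta^{q-1}$. Since
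$\hat\pi$ is $\pi+\zeta$ or $\pi/(1+\pi\zeta)$, and $\OL=\OF[\pi]$, we
have
\begin{equation}\label{hat}
 \hat z-z\in\pi^{1+\eps}\R\qquad(z\in\OL).
\end{equation}
For a unit $z$ it follows that
$\widehat{xz}-xz=\zeta\hat z+x(\hat z-z)\in\R$. So $\R=\R_\eps$ is
independent of the choice of $x$.

We also need the local ring $X=\OL[\pi/\hat\pi]$. It is spanned over
$\OL$ by the functions $\hat z/z$ with $z\in L^\times$, and
$\hat z/z\equiv1\pmod{\pi X}$ if $z$ is a unit. When $\eps=1$ we have
$X=\OL[\pi\zeta]$ and $\R\subseteq\pi^{1-q}X$.

If all $b_k\equiv\eps\pmod N$, we choose $\delta\in K$ with
$v(\delta)=d_n-\eps(q-1)$ and define
$$ \langle f,f'\rangle=\delta^{-1}\sum_{\sigma\in P}f(\sigma)f'(\sigma). $$
Note that $\alpha z=\langle\delta\alpha,\hat z\rangle$ for
$\alpha\in F[P]$ and $z\in L$.

\begin{lemma}\label{dual}
Suppose that all $b_k\equiv\eps\pmod N$. Then $\R$ is self-dual for this
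pairing. If $\eps=1$, the dual of $X$ is $\pi^{1-q}X$.
\end{lemma}
\begin{proof}
Let $m$ be the minimal polynomial of $x$ over $F$. The characteristic
polynomial of $\zeta$ is $m(x+Y)$, and its derivative at $\zeta$ is
$\widehat{m'(x)}$. As $m'(x)\in\delta\OL^\times$, this is $\delta$ times
a unit of both $\R$ and $X$. Apply Euler's formula for the dual of a
monogenic order \cite[III \S6]{Se} to $\zeta$ and to $\pi\zeta$.
\end{proof}

The next result is in the spirit of the freeness theorem of Childs and
Hurley \cite{CH}. Its last assertion is modelled on the weakly ramified
case \cite{Jo}.

\begin{proposition}\label{suff}
Let $L/K$ have type $\eps$, and let $\Lambda=\R\cap\Map(P,K)$. Then all
$b_k\equiv\eps\pmod N$, and $\gh=\delta^{-1}\Lambda$ and
$\gH=\gh\,\OK[G]$ are Hopf orders in $K[P]$ and $K[G]$. If $\eps=-1$,
then $\OL$ is free over $\ALK=\gH$. If $\eps=1$, then $\gP_L$ is free
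over $\gH$.

Whenever $\gP_L$ is free over an order $\gH$ in $K[G]$, the ring $\OL$
is free over $\ALK=\gH[c^{-1}T_{G_0}]$, where
$T_{G_0}=\sum_{\sigma\in G_0}\sigma$ and $c\in K$ generates the ideal
$T_{G_0}\gP_L$.
\end{proposition}
\begin{proof}
The ideal $\zeta(\sigma)\OL=\{f(\sigma)-f(1)\mid f\in\R\}$ is generated
by elements of $K$, which gives the congruence. Write
$\zeta=\sum z_af_a$ with $z_a\in\OL$ and $f_a\in\Lambda$. With
$(\Delta f)(\sigma,\sigma')=f(\sigma\sigma')$, the cocycle relation for
$\zeta$ reads
\begin{equation}\label{cocycle}
 \Delta\zeta=\zeta\otimes1+\sum_a\hat z_a\otimes f_a .
\end{equation}
By (\ref{hat}) we get $\Delta\R\subseteq\R\otimes_{\OL}\R$, and so
$\Delta\Lambda\subseteq\Lambda\otimes\Lambda$. As
$\sigma^{-1}=\sigma^{q-1}$, the antipode preserves $\Lambda$ too. Thus
$\Lambda$ is a Hopf order. By Lemma \ref{dual}, its dual Hopf order in
$K[P]$ is $\gh$.

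The action $(\gamma f)(\sigma)=\gamma(f(\gamma^{-1}\sigma\gamma))$ of
$G$ sends $\hat z$ to $\widehat{\gamma z}$, so it preserves $\R$. Hence
$G$ normalizes $\gh$, and $\gH$ is a Hopf order.

Let $I=\OL$ if $\eps=-1$, and $I=\gP_L$ if $\eps=1$. By (\ref{hat}),
$\gh$ preserves $\OL$ and $I$. By Lemma \ref{summand}, its augmentation
ideal $\gh^+$ is nilpotent modulo $t$. By (\ref{tr}), the form
$B(z,z')=T_n(zz')/(\delta\varpi^{1+\eps})$ is integral on $I$. Therefore
$$ \psi(z)=\delta^{-1}\sum_{\sigma\in P}B(\sigma\theta,z)\,\sigma $$
defines an $\OF\gh$-linear map $I\to\OF\gh$. The augmentation of
$\psi(\theta)$ is the unit $(T_n\theta)^2/(\delta^2\varpi^{1+\eps})$. So
$\psi$ is surjective, and by comparing ranks it is bijective.

It follows that $T_n$ identifies $I/\gh^+I$ with an ideal of $F$. As
$F/K$ is tame, this ideal is free over $\OK[G/P]$
\cite[Theorem 1.1]{Ko}. By Nakayama's lemma $I$ is cyclic, and hence
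free, over $\gH$.

Finally, let $\gP_L=\gH\omega$ for any order $\gH$. Then $\gH$ preserves
$\gO_{K_0}=t^{-1}(\gP_L\cap K_0)$, and hence $\OL=\gP_L+\gO_{K_0}$. By
(\ref{hypk}) we have $v(c)\le d_n+N\le v(q)$, so $c^{-1}T_{G_0}$ also
preserves $\OL$. It maps $\gP_L$ onto $\gO_{K_0}$, so
$\OL=\gH[c^{-1}T_{G_0}]\,\omega$.
\end{proof}

\subsection{Associated order}\label{s-order}
Until the proof of Theorem \ref{main}, we assume that $\OL$ is free over
$\ALK$. We first pass to the inertia group, following Berg\'e
\cite{Be1,Be2}.

\begin{lemma}\label{inertia}
Let $\B_0=\ALK\cap K[G_0]$. Then $\A_{L/K_0}=\gO_{K_0}\otimes\B_0$, and
$\OL$ is free over this order on
$\Theta=(1+\varpi+\dots+\varpi^{e-1})\theta$.
\end{lemma}
\begin{proof}
As $K_0/K$ is unramified, there are $a_j,a_j'\in\gO_{K_0}$ such that
$\sum_ja_js(a_j')$ is $1$ for $s\in G_0$ and $0$ for
$s\in G\setminus G_0$. For $\alpha\in K[G]$, the operator
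$z\mapsto\sum_ja_j\alpha(a_j'z)$ is the part of $\alpha$ supported on
$G_0$. Hence $\ALK=\bigoplus_s\B_0s$, summed over coset representatives.
So $\OL$ is free over $\B_0$ of rank $[K_0:K]$.

Put $\B=\gO_{K_0}\otimes\B_0$. Then $\B\cong\OL$ as $\B_0$-modules. Also
$\OL$ is projective over $\B$, being a direct summand of
$\gO_{K_0}\otimes\OL$. Let $\gn$ be the kernel of $\B\to K_0[G_0/P]$. If
$\gamma\in\gn$ is idempotent, then $\B\gamma$ has no nonzero
$P$-invariants, so $\gamma=0$ by Lemma \ref{summand}. Since idempotents
lift, $\gn$ lies in the radical of $\B$.

By projectivity, $\OL/\gn\OL$ is torsion-free, so $T_n$ identifies it
with $T_n\OL=\OF T_n\theta$. Since $\OF\theta=\gO_{K_0}[C]\Theta$,
Nakayama's lemma gives $\OL=\B\Theta$. This forces $\B=\A_{L/K_0}$.
\end{proof}

We now replace $K$ by $K_0$, so that $L/K$ is totally ramified, and we
take $t=\varpi^e$. For $0\le i<e$ put
$$ \ga_i=\{\alpha\in K[P]\mid v(\alpha\theta)\ge-iq\}. $$

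\begin{lemma}\label{graded}
If $\alpha\in\ga_i$ and $z\in\OL\cap L^{(r+iq)}$, then $\alpha z\in\OL$.
Moreover $\OL$ is free over $\ALF$ on $\theta$, and
$\ALF=\bigoplus_{i=0}^{e-1}\varpi^i\ga_i$. In particular
$\ga_0=\ALK\cap K[P]$.
\end{lemma}
\begin{proof}
Let $e_i\in\OK[C]$ be the projection onto $L^{(r+iq)}$. Then
$K[G]=\bigoplus K[P]e_i$, and $\alpha e_i\Theta=\varpi^i\alpha\theta$
for $\alpha\in K[P]$. As $\ALK=\{\gamma\mid\gamma\Theta\in\OL\}$
contains the $e_i$, we get $\ALK=\bigoplus\ga_ie_i$. This proves the
first assertion and shows that $\OL=\bigoplus\varpi^i\ga_i\theta$.

It remains to see that $\varpi^i\ga_i$ preserves $\OL$. Let
$\alpha\in\ga_i$ and $z\in\OL\cap L^{(r+jq)}$ with $0\le j<e$. If
$j\ge i$, use $\ga_i\subseteq\ga_j$. If $j<i$, apply the first assertion
to $\varpi^{i-j}z$.
\end{proof}

\subsection{Ramification numbers}\label{s-num}
We test Lemma \ref{graded} on products of fewer than $p$ elements
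$\sigma-1$, whose effect on valuations is known without a scaffold
(compare \cite{BLP}). For $1\le j<p$, call an integer $u$
{\em $j$-regular} if
$$ u\not\equiv-r,-2r,\dots,-jr\pmod p. $$
Multiples of $p$ are $j$-regular. So is at least one of any $j+1$
consecutive terms of an arithmetic progression with difference prime
to $p$.

\begin{lemma}\label{test}
Let $k<n$, let $\rho_1,\dots,\rho_j\in P\setminus P_k$ with $1\le j<p$,
and suppose that
$$ D\equiv-r_k-\sum_li(\rho_l)\pmod{eq_k},\qquad 0<D\le(e-1)q_k. $$
Then each $j$-regular $u$ with $0\le u<D$ is congruent modulo $e$ to
some $iq_k$ with $0\le iq_k<D$. If $k\le n-2$, then $D\le p$.
\end{lemma}
\begin{proof}
By (\ref{sig}) and (\ref{tr}), some $K$-multiple $\alpha$ of
$(\rho_1-1)\cdots(\rho_j-1)T_k$ satisfies
$v(\alpha\pi^{r+p^ku})=p^k(u-D)$ for all $j$-regular $u$. Let
$0\le u<D$, and let $u\equiv iq_k\pmod e$ with $0\le i<e$. Lemma
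\ref{graded} shows that $\alpha\notin\ga_i$. As $v(\alpha\theta)=-p^kD$,
this means $iq_k<D$.

The multiples of $p$ in $[0,D)$ therefore occupy at most
$\lceil D/q_k\rceil<e$ classes modulo $e$. Hence
$\lceil D/p\rceil\le\lceil D/q_k\rceil$, which for $q_k\ge p^2$ gives
$D\le p$.
\end{proof}

\begin{lemma}\label{large}
Let $1\ne\sigma\in P$ and $u=i(\sigma)$.
\begin{itemize}
\item[(a)] If $u\ge N-3$, then $u\equiv b_0\pmod N$.
\item[(b)] If $p=2$, $u<q$ and $u\not\equiv b_0\pmod4$, then
$i(\sigma^2)=3u$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume $\sigma\notin P_1$. Expanding in powers of $\pi$ over
$L_1$, we see that for any $w\in L$ there is $w_1\in L_1$ with
\begin{equation}\label{approx}
 v(w-w_1)=v((\sigma_0-1)w)-b_0.
\end{equation}
Put $\alpha=(\sigma-1)(\sigma_0-1)^{p-2}$. Choose $z$ with $T_1z=1$ and
$v(z)=-(p-1)b_0$. Then $v(\alpha z)=u-b_0$.

(a) Here $(p-1)u\ge2q-2$. Since $(\sigma_0-1)^{p-1}\equiv T_1$ modulo
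$p\Z[\sigma_0]$, we obtain from (\ref{hypk}) and (\ref{sig}) that
$$ v((\sigma_0-1)\alpha\theta)\ge r+(p-1)b_0+u+\min\{(p-1)u,N\}. $$
As $L_1=F[P]T_1\theta$, (\ref{approx}) gives $\gamma\in F[P]$ with
$$ v((\alpha-\gamma T_1)\theta)\ge r+(p-2)b_0+u+2q-2. $$
So $\alpha-\gamma T_1\in\varpi^m\ALF$ for some $m$ with
$qm\ge(p-2)b_0+u+q$. By Lemma \ref{graded}, this remains true when
$\gamma$ is replaced by its component in $K[P]$. Now
$z\in\varpi^{m'}\OL$ for some $m'$ with $qm'>-(p-1)b_0-q$. Therefore
$$ v(\alpha z-\aug(\gamma))\ge q(m+m')>u-b_0. $$
So $u-b_0$ is the valuation of $\aug(\gamma)\in K$.

(b) Put $w=(\sigma-1)z$. Then $T_1w=0$, so $(\sigma_0-1)w=-2w$. By
(\ref{approx}) and (\ref{hypk}), there is $w_1\in L_1$ with
$v(w-w_1)\ge v(w)+N$. The number $v_1(w_1)=(u-b_0)/2$ is odd, so
$v((\sigma-1)w_1)=v(w)+2u$. As $2u<N\le v(2)$, the element
$(\sigma^2-1)z=(\sigma-1)w+2w$ has valuation $3u-b_0$. This proves (b),
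since $v(z)=-b_0$ is odd.
\end{proof}

For $\sigma\ne1$, let $\beta_\sigma$ be the integer congruent to
$i(\sigma)$ modulo $N$ with $q-r-N\le\beta_\sigma<q-r$. Write
$\beta_k=\beta_{\sigma_k}$.

\begin{lemma}\label{beta}
We have $\beta_\sigma\ge-1$ for all $\sigma\ne1$.
\end{lemma}
\begin{proof}
Suppose that $\beta_\sigma=-D\le-2$. Some $K$-multiple $\alpha$ of
$\sigma-1$ has $v(\alpha\pi^V)=V-D$ whenever $p\nmid V$. By Lemma
\ref{graded}, each such $V$ in $[0,D)$ is congruent modulo $e$ to some
$r+iq<D$ with $i\ge0$. Since $D\le r+(e-1)q$, these $V$ miss some class
modulo $e$.

On the other hand they meet at least $\min\{e,\lfloor D/2\rfloor\}$
classes. Indeed they meet every class with two representatives in
$[0,D)$, and they include one of any two consecutive integers there.
Hence $\lfloor D/2\rfloor\le\lceil(D-1)/5\rceil$, and so $D\le3$. Taking
$V=1$ now gives $r=1$. As $-D\equiv r\pmod p$, we have $(p,D)=(3,2)$ or
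$(2,3)$. In particular we have shown that all $\beta_k\ge-3$.

By Lemma \ref{large}(a), $\beta_0=-D$, and hence $r_1\equiv-1\pmod{q_1}$.
If $p=3$, then $n\ge2$, and this contradicts $r_1\equiv r\pmod3$.

If $p=2$, then $n\ge3$ and $r_2=(r_1+b_1)/2$ is odd. So $b_1\equiv3$ and
$b_0\equiv1\pmod4$. Lemma \ref{large}(a) gives $b_1<N-3$, so
$b_1=\beta_1\le q-2$. Now Lemma \ref{large}(b), applied to $\sigma_1$,
gives $b_0=3b_1<N-3$. This contradicts $\beta_0=-3$.
\end{proof}

We now normalize the operators on each $L_k$. For $k<n$, choose
$\kappa_k\in K$ with $v_k(\kappa_k)=b_k-\beta_k$, and put
$$ \Psi_k=\frac{\sigma_k-1}{\kappa_k},\qquad
 U_k=\frac{1+\sigma_k+\dots+\sigma_k^{p-1}}{\kappa_k^{p-1}},\qquad
 p_k=\frac{p}{\kappa_k^{p-1}}. $$
Then $\Psi_k$ and $U_k$ are central in $K[P/P_k]$, and
\begin{equation}\label{U}
 U_k-\Psi_k^{p-1}\in p_k\Z[\sigma_k],\qquad
 v_k(p_k)\ge(p-1)\beta_k+eq_k.
\end{equation}
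Put $\theta_0=\theta$, $\theta_{k+1}=U_k\theta_k$ and
$\tau_k=v_k(\theta_k)$. Then $\theta_k$ generates a normal basis of
$L_k/F$, and
\begin{equation}\label{tau}
 \tau_0=r,\qquad p\tau_{k+1}=\tau_k+(p-1)\beta_k,\qquad
 \tau_k\equiv r_k\pmod{eq_k}.
\end{equation}
By Lemma \ref{beta} and induction, $\tau_k>-1$. For $k<n$ we have
$p\nmid\tau_k$, so $\tau_k\ge1$.

When $e=2$ we need a version of Lemma \ref{test} which allows negative
values of $u$.

\begin{lemma}\label{half}
Let $e=2$, $k<n$, $\sigma\in P\setminus P_k$ and $1\le j<p$. Suppose
that $D\equiv-\tau_k-j\beta_\sigma\pmod{2q_k}$ and
$D\le q_k-\lceil\tau_k/2\rceil$. Then the $j$-regular integers $u$ with
$-\lfloor\tau_k/2\rfloor\le u<D$ all have the same parity.
\end{lemma}
\begin{proof}
Put $m=(p-1)/2$ and $h_k=\lceil(\tau_k-r/p^k)/2\rceil$. Then $h_0=0$ and
$h_{k+1}=\lceil(h_k+m\beta_k)/p\rceil$. Let
$$ \M_k=\{\alpha\in F[P/P_k]\mid v_k(\alpha\theta_k)\ge h_k\}, $$
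and let $\alpha\mapsto\alpha^\iota$ be conjugation of the coefficients
over $K$. We prove by induction on $k$ that
\begin{itemize}
\item[(a)] $\M_k\gP_k^{h_k}\subseteq\gO_k$;
\item[(b)] $\M_k^\iota=\M_k$;
\item[(c)] for one of the two eigenspaces $E_k$ of $C$ on $L_k$, we have
$\alpha z\in\varpi\gO_k$ whenever $\alpha=-\alpha^\iota\in\M_k$ and
$z\in\gP_k^{h_k}\cap E_k$.
\end{itemize}
For $k=0$ these follow from Lemma \ref{graded}.

Assume them for $k$. Put $\Psi=(\sigma_k-\sigma_k^{-1})/\kappa_k$. This
is an eigenvector for conjugation by $C$, and it may replace $\Psi_k$ in
(\ref{U}). With $s=\lceil m\beta_k/q_k\rceil$, we have
$p_k\in\varpi^{2s+2}\OF$, by (\ref{U}) and because $p_k\in K$.

Let $\alpha'\in\M_{k+1}$ and $z'\in\gP_{k+1}^{h_{k+1}}$. The map $U_k$
sends $\gP_k^{h_k-m\beta_k}$ onto $\gP_{k+1}^{h_{k+1}}$. So there are
$z$ with $U_kz=z'$, and a lift $\alpha\in F[P/P_k]$ of $\alpha'$, such
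that $z$ and $\alpha\theta_k$ lie in $\gP_k^{h_k-m\beta_k}$. Then
\begin{equation}\label{members}
 \Psi^m\alpha,\ \varpi^s\alpha\in\M_k,\qquad
 \Psi^mz,\ \varpi^sz\in\gP_k^{h_k}.
\end{equation}
From (\ref{U}), (\ref{members}) and (a) we obtain
$$ \alpha'z'=U_k\alpha z\equiv(\Psi^m\alpha)(\Psi^mz)
 \pmod{\varpi^2\gO_k}. $$
This proves (a) for $k+1$. By (b), (\ref{members}) also holds for
$\alpha^\iota$. Hence (\ref{U}) gives
$v_k(U_k\alpha^\iota\theta_k)\ge h_k+m\beta_k$, which is (b) for $k+1$.

For (c), let $E_{k+1}$ correspond to the eigenspace of $L_k$ which
$\Psi^m$ maps into $E_k$. If $\alpha'=-\alpha'^\iota$ and
$z'\in E_{k+1}$, replace $\alpha$ by $(\alpha-\alpha^\iota)/2$ and $z$
by its component in that eigenspace. This preserves (\ref{members}), and
the displayed congruence gives (c) for $k+1$.

To finish, take a $K$-multiple $\alpha$ of $(\sigma-1)^j$ with
$v_k(\alpha\theta_k)=-D$. As $h_k\le\lceil\tau_k/2\rceil$, we have
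$\varpi\alpha\in\M_k$. For $u$ as in the statement, let $z\in L_k$ be an
eigenvector of $C$ of valuation $\tau_k+u\ge h_k$. Then
$v_k(\alpha z)=u-D<0$. So $z\notin E_k$ by (c), and this determines the
parity of $u$.
\end{proof}

\begin{proposition}\label{cong}
Either all $\beta_k$ equal $-1$, or all $\beta_k$ equal $1$.
\end{proposition}
\begin{proof}
We first show by induction on $k\le n-1$ that
\begin{equation}\label{ind}
 \tau_k<q_k,\qquad (p-1)\beta_\sigma\le pq_k-p-1
 \quad\mbox{for all }\sigma\notin P_k.
\end{equation}
This holds for $k=0$, since $\beta_\sigma\le q-2$. Assume it for some
$k\le n-2$, and write $\tau=\tau_k$ and $Q=q_k$. It suffices to show
that $\tau+(p-1)\beta<Q$ for each $\beta=\beta_\sigma$ with
$\sigma\notin P_k$, because this number is divisible by $p$. The last
assertion of Lemma \ref{test} says:
\begin{itemize}
\item[$(*)$] no sum $\tau+\beta_{\rho_1}+\dots+\beta_{\rho_j}$, with
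$1\le j<p$ and $\rho_l\notin P_k$, is congruent modulo $eQ$ to an
integer in $[Q,eQ-p)$.
\end{itemize}
Suppose that $\tau+j\beta\ge Q$ for some $j<p$, and take $j$ minimal. By
$(*)$,
\begin{equation}\label{jump}
 eQ-p\le\tau+j\beta\le Q-1+\beta.
\end{equation}
By (\ref{ind}) we have $\beta\le2Q-3$ if $p=2$, and $\beta\le(3Q-5)/2$
if $p$ is odd. So (\ref{jump}) is impossible for $e\ge3$.

Let $e=2$, and suppose that $j=1$. Then $D=2Q-\tau-\beta\le p$, and
Lemma \ref{half} applies. Its interval contains
$2Q-\beta-\lceil\tau/2\rceil\ge3$ integers. If it contains at least
four, it has $1$-regular members of both parities. If it contains
exactly three, then $\beta=(3Q-5)/2$, so $r\not\equiv-2\pmod p$. In that
case the middle member $D-2\equiv-2r-2\pmod p$ is $1$-regular, and so is
one of its neighbours. Both cases contradict the lemma. Thus
$\tau+\beta_\rho<Q$ for every $\rho\notin P_k$.

Now (\ref{jump}) gives $\beta>Q-p$. As $\tau+\beta<Q$ and
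$\beta\equiv\tau\pmod p$, we get $\beta=Q-p+\tau$ and $2\tau<p$. Then
$$ \tau+(p-1)\beta\equiv-p(p-1-\tau)\pmod{2Q}, $$
and $(*)$ forces $\tau\ge p-2$. So $p=3$, $\tau=1$ and $\beta=Q-2$. We
cannot have $\beta_k=Q-2$, since this would give
$\tau_{k+1}\equiv-1\pmod3$. Hence $1\le\beta_k\le Q-5$, and the sum
$\tau+\beta+\beta_k$ contradicts $(*)$. This proves (\ref{ind}).

Now take $k=n-1$ and $\tau=\tau_{n-1}$. By (\ref{ind}), $1\le\tau<p$ and
$\beta_{n-1}$ is $-1$ or $\tau$. If $\beta_{n-1}=-1$, then every
$b_k\ge N-1$, and Lemma \ref{large}(a) shows that all $\beta_k=-1$. So
let $\beta_{n-1}=\tau$. We claim that $\tau=1$.

Suppose that $\tau\ge2$. Put $j=\lfloor p/\tau\rfloor$,
$d=(j+1)\tau-p$ and $D=(e-1)p-d$. Then $p\ge j\tau+1$ and
$1\le d<\tau$. By Lemma \ref{test}, the $j$-regular integers in $[0,D)$
miss a class modulo $e$. So $D<(j+1)e$, which gives
$$ e(p-j-1)\le p+\tau-2. $$
If $e\ge3$, it follows that $2j\tau+1\le2p-1\le3j+\tau$, that is,
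$(2j-1)(2\tau-3)\le1$. Then $j=1$, $\tau=2$ and $p=e=3$, contradicting
$p\nmid e$.

If $e=2$, apply Lemma \ref{half} when $d\ge\lceil\tau/2\rceil$, and
Lemma \ref{test} otherwise. Either way we get an interval of at least
$p+1-\lceil\tau/2\rceil$ integers whose $j$-regular members have the
same parity. Hence
$$ j\tau+1\le p\le2j+\lceil\tau/2\rceil. $$
For $\tau\ge3$ this forces $p=4$, which is absurd. For $\tau=2$ we have
$d=1$, and the interval contains the $j$-regular integers $-1$ and $0$.
This proves the claim.

By (\ref{tau}), if $\tau_{k+1}=1$ and $\beta_k>0$, then
$\tau_k=\beta_k=1$. So we are done unless some $\beta_k=-1$, which
requires $p=2$. Take the largest such $k$. By Lemma \ref{large}(a) we
have $\beta_0=-1$ and $b_{k+1}=\dots=b_{n-1}=1$, while
$b_0,\dots,b_k\ge N-1$. But Lemma \ref{large}(b) shows that $3$ is a
ramification number. This is a contradiction.
\end{proof}

\subsection{Freeness and the type}\label{s-type}
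Let $\eps$ be the common value of the $\beta_k$, and use the notation of
\S\ref{s-hopf} with $\delta=\prod_k\kappa_k^{p-1}$.

\begin{proposition}\label{type}
If $\eps=-1$ or $(p,e)\ne(2,3)$, then $\R$ is spanned over $\OL$ by
$\delta\ga_0$.
\end{proposition}

For $\eps=-1$, the different of $L/F$ is generated by an element of $K$,
and we adapt the method of \cite{Bo1}.

\begin{proof}[Proof for $\eps=-1$]
Here $\R$ is spanned by the $\hat z$ with $z\in\OL$. So Lemma \ref{dual}
gives $\delta\ALF=\R\cap\Map(P,F)$. Choose $f$ in this lattice with
$\langle f,\hat\theta\rangle=\pi$, and write
$f=\sum_{j<q}z_j\hat\pi^j$ with $z_j\in\OL$. By (\ref{tr}),
$\langle\hat\pi^j,\hat\theta\rangle$ is a unit for $j=0$ and lies in
$\varpi\OF$ for $j>0$. Hence $v(z_0)=1$. Since $f(1)=\sum z_j\pi^j$ lies
in $F$, the coefficient $z_1$ is a unit.

By Lemma \ref{graded}, $f$ is a sum of elements $\varpi^i\xi\in\R$ with
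$0\le i<e$ and $\xi\in\Map(P,K)$. For one of these the coefficient of
$\hat\pi$ is a unit. As $\hat\pi$ is nilpotent modulo $\pi\R$, this
element generates the algebra $\R$. For $\sigma\ne1$ it also satisfies
$$ v\bigl(\varpi^i(\xi(\sigma)-\xi(1))\bigr)=v(\sigma\pi-\pi)
 \equiv0\pmod N. $$
So $i=0$ and $\R=\OL[\xi]$, with all powers of $\xi$ in $\delta\ga_0$.
\end{proof}

Now let $\eps=1$. Then $\theta=\pi$, each $\theta_k$ is a uniformizer of
$L_k$, and $p_k\in t^2\OK$ by (\ref{U}). Let $\gh_k$ be the image of
$\ga_0$ in $K[P/P_k]$. It is an order which preserves $\gO_k$.

\begin{lemma}\label{round}
If $\alpha\in K[P/P_k]$ and $v_k(\alpha\theta_k)>-(e-1)q_k$, then
$\alpha\in\gh_k$. For $k\ge1$ we have $\OF\gh_k\theta_k=\gP_k$.
\end{lemma}
\begin{proof}
For $k\ge1$, the map $U_{k-1}\cdots U_0$ sends $\OL$ onto $\gP_k$. So
the image of $\ALF$ in $F[P/P_k]$ is
$\{\alpha\mid\alpha\theta_k\in\gP_k\}$. By Lemma \ref{graded}, its
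intersection with $K[P/P_k]$ is $\gh_k$. In particular
$\Psi_k\in\gh_k$ for $1\le k<n$, and clearly $\Psi_0\in\gh_0$.

For $k<n$, the elements $\Psi_k^j\theta_k^{pa+1}$ with $0\le j<p$ and
$0\le a<q_{k+1}$ have valuations $pa+1+j$, so they form an $\OF$-basis
of $\gP_k$. The map $U_k$ kills those with $j>0$ and sends the others to
a basis of $\gP_{k+1}$. By Nakayama's lemma, a $\Psi_k$-stable
$\OF$-submodule of $\gP_k$ which $U_k$ maps onto $\gP_{k+1}$ is all of
$\gP_k$. The second assertion follows by descending induction from
$k=n$. For $k\ge1$ it implies the first, since
$K[P/P_k]\cap\varpi^{1-e}\OF\gh_k=\gh_k$.

For $k=0$, the same argument applies to
$\gP_L\cap(\OF\gh_0\theta+\OF)$, because $U_0(1)=p_0\in\varpi\gP_1$.
Thus $\OL=\OF\gh_0\theta+\OF$. As $\delta^{-1}T_n\theta=\theta_n$ is a
uniformizer of $F$, this says that
$\ALF=\OF\gh_0+\OF(\varpi\delta)^{-1}T_n$. Therefore
$$ \ga_{e-1}=\gh_0+\OK(t\delta)^{-1}T_n. $$
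The first assertion follows, since $\delta^{-1}T_n\in\gh_0$ and
$v((t\delta)^{-1}T_n\theta)=-(e-1)q$.
\end{proof}

We prove Proposition \ref{type} for all the $L_k$ by descending
induction. Lemma \ref{dual} and the first paragraph of the proof of
Proposition \ref{suff} apply to $L_k$, as they do not use normality over
$K$. To lighten the notation, fix $k<n$ and write
$L,P,q,N,\pi,\delta,\gh,\Psi,U$ for
$$ L_k,\quad P/P_k,\quad q_k,\quad eq_k,\quad \theta_k,\quad
 \prod_{j\ge k}\kappa_j^{p-1},\quad \gh_k,\quad \Psi_k,\quad U_k. $$
The symbols $v$, $\zeta$, $\R$ and $X$ now refer to $L_k$, and a prime
on any of these symbols refers to $L_{k+1}$. Put $\Lambda=\delta\gh$ and
$\Lambda'=\delta'\gh'$. Functions on $P'$ are inflated to $P$. Call
$f\in\Lambda$ {\em additive modulo $t$} if
$\Delta f\equiv f\otimes1+1\otimes f$ modulo
$t(\Lambda\otimes\Lambda)$.

\begin{lemma}\label{gen}
If $\OL\Lambda=\R$, then $\Lambda=\OK[\xi]$ for some $\xi$ which is
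additive modulo $t$ and satisfies $\xi\equiv\zeta\pmod X$. In particular
$\xi\in\pi^{-1}X$.
\end{lemma}
\begin{proof}
Since $\Lambda/t\Lambda=\R/\pi\R$, we may choose $\xi\in\Lambda$ with
$\xi\equiv\zeta\pmod{\pi\R}$. It generates $\Lambda$. By (\ref{hat}) and
(\ref{cocycle}), there are $f_a,g_a\in\Lambda$ with
$$ \xi(\sigma\rho)=\xi(\sigma)+\xi(\rho)+t\sum_af_a(\sigma)g_a(\rho). $$
Multiply by $\delta^{-1}\sigma\rho(\pi)$ and sum over $\rho$. With
$y=\langle\xi,\hat\pi\rangle$ and $y_a=\langle g_a,\hat\pi\rangle$,
which lie in $\gP_L$, we get
$y=\theta_n\xi+\hat y+t\sum f_a\hat y_a$. So $z=-y/\theta_n$ satisfies
$v(z)>-q$ and
$$ \xi-(\hat z-z)\in\pi^{N+1-q}\R\subseteq X\cap\pi\R. $$

Modulo $\OL$, write $z$ as a polynomial in $\pi^{-1}$ over $\OK$, of
degree $a<q$ and with unit leading coefficient $c$. By (\ref{hat}) we
have $a\ge1$. As $\hat\pi^{-1}=\pi^{-1}+\zeta$, the coefficient of
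$\zeta^a$ in $\hat z-z$ is congruent to $c$ modulo $\pi$. But
$\hat z-z\equiv\zeta\pmod{\pi\R}$. Hence $z\equiv\pi^{-1}\pmod{\OL}$,
and so $\xi\equiv\zeta\pmod X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{type} for $\eps=1$]
The assertion for $L_n$ is trivial. We assume that
$\gO_{L'}\Lambda'=\R'$ and prove that $\OL\Lambda=\R$.

Say that $\alpha\in K[P]$ has {\em degree at least $d$} if
$v(\alpha z)\ge v(z)+d$ for all $z$. By Lemma \ref{dual}, this is
equivalent to $\delta\alpha\in\pi^{d+1-q}X$. So Lemma \ref{round} gives
\begin{equation}\label{key}
 \Map(P,K)\cap\pi^{1-2q}X\subseteq\Lambda .
\end{equation}
Elements of $\gh$ are $F$-linear and preserve $\OL$, so they have degree
at least $1-q$. The antipode $\alpha\mapsto\alpha^*$ is the adjoint for
the trace form, so it preserves degrees. Hence $\gh^*=\gh$ by
(\ref{key}). It follows that $\gh$ preserves the inverse different of
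$L/F$, which is an $F$-multiple of $\gP_L^2$. Thus $\gh$ preserves
$\gP_L^2$.

{\em Step 1: $\Lambda$ is a ring.} If $q=p$, comparing the valuations of
the $\Psi^j\pi$ shows that $\gh=\bigoplus_{j<p}\OK\Psi^j$. So
$\Lambda\subseteq\pi^{1-p}X$, and (\ref{key}) applies to
$\Lambda\Lambda$.

Let $q\ge p^2$. For $\alpha\in\gh$, the element
$\alpha\Psi^j\pi^{pa+1}=\Psi^j\alpha\pi^{pa+1}$ lies in $\gP_L^j$ if
$a=0$, and in $\gP_L^{j+2}$ if $a\ge1$. So $\alpha$ has degree at least
$p+1-q$, that is, $\Lambda\subseteq\pi^{p+2-2q}X$. By Lemma \ref{gen},
$\Lambda'=\OK[\xi']$ with $\xi'\in\pi^{-p}X$. Hence (\ref{key}) gives
$\xi'\Lambda\subseteq\Lambda$, and so
$\Lambda'\Lambda\subseteq\Lambda$.

Put $g=\pi^{-2}(\hat\pi-\pi)$. As $g\equiv-\zeta\pmod{\pi\R}$, it
generates $\R$. Define $g'$ likewise for $L'$. Let
$m(Y)=\sum c_jY^j$ be the Eisenstein polynomial of $\pi$ over $L'$. Then
$m(\hat\pi)=\sum(c_j-\hat c_j)\hat\pi^j$, which is
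$\widehat{\pi'}-\pi'$ times a unit of $\OL[\hat\pi]$. Dividing by
$\pi^{2p}$, we see that $g'\in\R$, and that modulo $\pi\R$ it is a
polynomial in $g$ of degree exactly $p$. Therefore
$\R=\sum_{j<p}\OL\Lambda'g^j$.

For $f\in\Lambda$, $f_1\in\Lambda'$ and $j<p$, we have
$$ \langle f,f_1g^j\rangle=\pi^{-2j}\langle ff_1,(\hat\pi-\pi)^j\rangle
 \in\pi^{-2j}\OL, $$
because $\gh$ preserves $\OL$. By Lemma \ref{dual},
$\Lambda\subseteq\pi^{2-2p}\R$. As $4p-4\le p^2\le q$, we obtain
$$ \Lambda\Lambda\subseteq\pi^{4-4p}\R\subseteq\pi^{5-4p-q}X
 \subseteq\pi^{1-2q}X. $$
So $\Lambda\Lambda\subseteq\Lambda$ by (\ref{key}).

{\em Step 2: $\Lambda$ is self-dual.} Put
$(\alpha,\gamma)=\langle\delta\alpha,\delta\gamma\rangle$. By Step 1,
for $\alpha,\gamma\in\gh$ this is the augmentation of an element of
$\gh$, so it lies in $\OK$. Let the elements $\alpha_a\in\gh$ lift a
basis of $\gh'$, and consider the matrix with entries
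$$ (\Psi^{*i}\alpha_a,\Psi^j\alpha_c)=(\alpha_a,\Psi^{i+j}\alpha_c)
 \qquad(0\le i,j<p). $$
Modulo $t\gh$ we have $\Psi^{p-1}\equiv U$ and $\Psi^p\equiv0$, by
(\ref{U}). So modulo $t$ the blocks with $i+j\ge p$ vanish, and those
with $i+j=p-1$ equal the Gram matrix of $\gh'$. The latter is invertible
by the inductive hypothesis and Lemma \ref{dual}. Hence the form is
unimodular, and the $\Psi^j\alpha_a$ form a basis of $\gh$.

{\em Step 3: $\OL\Lambda=\R$.} The ring $W=\OL\Lambda$ is self-dual, as
is $\R=\OL[g]$. So it suffices to prove that $g\in W$.

For $\alpha\in\gh$, the element $\alpha\pi-\aug(\alpha)\pi$ of $\OL$ has
trace zero to $F$. The normalized trace $z\mapsto\langle1,\hat z\rangle$
sends $\pi$ to $\theta_n$ and $\OK+\gP_L^2$ into $\varpi^2\OF$. Hence
\begin{equation}\label{first}
 \alpha\pi-\aug(\alpha)\pi\in\OK+\gP_L^2 .
\end{equation}
By self-duality, $\hat\pi\equiv\pi+u\pmod{\pi^2W}$ for some
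$u\in\Lambda$, and we must show that $u\in t\Lambda$. As $\gh$ preserves
$\gP_L^2$, we have $\hat\pi^2\in\pi^2W$. So $u^2+2\pi u\in\pi^2W$, and
therefore $u^2$ and $2u$ lie in $t\Lambda$. This settles the case of odd
$p$.

In general, $u$ represents modulo $t$ the functional
$\lambda(\alpha)=\alpha\pi\bmod\gP_L$ on $\gh$. For $k\ge1$ this
vanishes by Lemma \ref{round}. It remains to treat $p=2$ and $k=0$,
where we suppose that $\lambda\ne0$ and show that $e=3$.

By (\ref{first}),
$\lambda(\alpha\gamma)=\aug(\alpha)\lambda(\gamma)+\lambda(\alpha)\aug(\gamma)$.
Also $\lambda$ kills $\Psi\gh$, which is the kernel of $\gh\to\gh'$ by
Step 2. So we may take $u\in\Lambda'$, additive modulo $t$, with
$u^2\in t\Lambda'$. By Lemma \ref{gen}, $u$ is congruent modulo $t$ to a
nonzero additive polynomial in $\xi'$ of degree less than $q/2$. As
$u^2\equiv0$, this degree is $q/4$. Lemma \ref{gen} also shows that,
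modulo $\pi X$, the function $\pi^2\xi'$ is a unit times $(\pi\zeta)^2$.
Hence $u$ defines a nonzero class in $\pi^{-q/2}X/\pi^{1-q/2}X$, and
this class depends only on $u$ modulo $t\Lambda$, as
$t\Lambda\subseteq X$.

Let $C$ act on functions as in Proposition \ref{suff}, and on $\pi$ by
the character $\chi$. It acts on $\pi^dX/\pi^{d+1}X$ by $\chi^d$. It
acts on $\hat\pi-\pi$, and hence on $u$ modulo $t\Lambda$, by $\chi$. So
$-q/2\equiv1\pmod e$. On the other hand, $C$ acts on
$G_{b_j}/G_{b_j+1}$ through $\chi^{b_j}=\chi$
\cite[IV \S2, Proposition 9]{Se}, and so acts freely on its nonidentity
elements. Thus $q\equiv1\pmod e$, and $e=3$.
\end{proof}

We now return to the original extension $L/K$.

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{suff} gives (iii)$\Rightarrow$(ii)$\Rightarrow$(i).
Assume (i). By Lemma \ref{inertia} we may apply Proposition \ref{cong}
to $L/K_0$, which gives (iv). If $(p,e)\ne(2,3)$, Proposition \ref{type}
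shows that $\R_\eps$ is spanned over $\OL$ by
$\delta(\A_{L/K_0}\cap K_0[P])$. Changing $\delta$ by a unit, we may
take $\delta\in K$. By Lemma \ref{inertia}, $\R_\eps$ is then spanned by
$\delta(\ALK\cap K[P])$. This is (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{frob}]
By (iv), $C$ acts on each nontrivial quotient $G_u/G_{u+1}$ with
$u\ge1$ through the faithful character $\chi^{\pm1}$. So no nontrivial
element of $C$ centralizes a nontrivial element of $P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{scaf}]
Keating \cite{Ke} proves that $L/F$ has a Galois scaffold if and only if
it is semistable in the sense of \cite{Bo2}. In our notation, this means
that for some $d$ prime to $p$ there is an $F$-valued function in
$\pi^dX$ whose class modulo $\pi^{d+1}X$ involves exactly two of the
monomials $\pi^{d-a}\hat\pi^a$, $a\in\Z/q\Z$. If $\eps=-1$, take $d=1$
and $\xi-\xi(1)$, with $\xi$ as in the proof of Proposition \ref{type}.
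If $\eps=1$, take $d=-1$ and the function $\xi$ of Lemma \ref{gen}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{affine}]
The extension is totally ramified of degree $eq$, with $v_L(y)=-b$. Its
Galois group consists of the maps $y\mapsto cy+c'$ with $c^e=1$ and
$c'\in\F_q$, and its only wild ramification number is $b$. So necessity
follows from (iv). If $b\equiv\eps\pmod{eq}$, some $K$-multiple $x$ of
$y$ has valuation $-\eps$. Then $\sigma x-x\in K$ for all
$\sigma\in G_1$, so $L/K$ has type $\eps$.
\end{proof}

\begin{thebibliography}{BBF}

\bibitem[Ai1]{Ai1} A.~Aiba, \emph{Carlitz modules and Galois module
structure}, J. Number Theory \textbf{62} (1997), 213--219.

\bibitem[Ai2]{Ai2} A.~Aiba, \emph{Artin--Schreier extensions and Galois
module structure}, J. Number Theory \textbf{102} (2003), 118--124.

\bibitem[Be1]{Be1} A.-M.~Berg\'e, \emph{Arithm\'etique d'une extension
galoisienne \`a groupe d'inertie cyclique}, Ann. Inst. Fourier
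\textbf{28} (1978), no.~4, 17--44.

\bibitem[Be2]{Be2} A.-M.~Berg\'e, \emph{Projectivit\'e des anneaux
d'entiers sur leurs ordres associ\'es}, Ast\'erisque \textbf{61} (1979),
15--28.

\bibitem[BBF]{BBF} F.~Bertrandias, J.-P.~Bertrandias and M.-J.~Ferton,
\emph{Sur l'anneau des entiers d'une extension cyclique de degr\'e
premier d'un corps local}, C. R. Acad. Sci. Paris S\'er. A
\textbf{274} (1972), 1388--1391.

\bibitem[BF]{BF} F.~Bertrandias and M.-J.~Ferton, \emph{Sur l'anneau des
entiers d'une extension cyclique de degr\'e premier d'un corps local},
C. R. Acad. Sci. Paris S\'er. A \textbf{274} (1972), 1330--1333.

\bibitem[Bo1]{Bo1} M.~V.~Bondarko, \emph{Local Leopoldt's problem for
rings of integers in abelian $p$-extensions of complete discrete
valuation fields}, Doc. Math. \textbf{5} (2000), 657--693.

\bibitem[Bo2]{Bo2} M.~V.~Bondarko, \emph{Local Leopoldt's problem for
ideals in totally ramified $p$-extensions of complete discrete valuation
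fields}, Contemp. Math. \textbf{300} (2002), 27--57.

\bibitem[Bo3]{Bo3} M.~V.~Bondarko, \emph{Leopoldt's problem for abelian
totally ramified extensions of complete discrete valuation fields},
St. Petersburg Math. J. \textbf{18} (2007), 757--778.

\bibitem[BLP]{BLP} M.~V.~Bondarko, K.~S.~Ladny and K.~I.~Pimenov,
\emph{Bases of associated Galois modules in general wildly ramified
extensions and in elementary abelian extensions of degree $p^2$},
arXiv:2511.20634.

\bibitem[By]{By} N.~P.~Byott, \emph{Galois structure of ideals in wildly
ramified abelian $p$-extensions of a $p$-adic field, and some
applications}, J. Th\'eor. Nombres Bordeaux \textbf{9} (1997), 201--219.

\bibitem[BCE]{BCE} N.~P.~Byott, L.~N.~Childs and G.~G.~Elder,
\emph{Scaffolds and generalized integral Galois module structure},
Ann. Inst. Fourier \textbf{68} (2018), 965--1010.

\bibitem[BE]{BE} N.~P.~Byott and G.~G.~Elder, \emph{Integral Galois
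module structure for elementary abelian extensions with a Galois
scaffold}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3705--3712.

\bibitem[CH]{CH} L.~N.~Childs and S.~Hurley, \emph{Tameness and local
normal bases for objects of finite Hopf algebras}, Trans. Amer. Math.
Soc. \textbf{298} (1986), 763--778.

\bibitem[dST]{dST} B.~de Smit and L.~Thomas, \emph{Local Galois module
structure in positive characteristic and continued fractions},
Arch. Math. \textbf{88} (2007), 207--219.

\bibitem[Fe]{Fe} M.-J.~Ferton, \emph{Sur l'anneau des entiers d'une
extension di\'edrale de degr\'e $2p$ d'un corps local}, C. R. Acad. Sci.
Paris S\'er. A \textbf{274} (1972).

\bibitem[FV]{FV} I.~B.~Fesenko and S.~V.~Vostokov, \emph{Local fields
and their extensions}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[Jo]{Jo} H.~Johnston, \emph{Explicit integral Galois module
structure of weakly ramified extensions of local fields}, Proc. Amer.
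Math. Soc. \textbf{143} (2015), 5059--5071.

\bibitem[Ke]{Ke} K.~Keating, \emph{Galois scaffolds and semistable
extensions}, J. Number Theory \textbf{207} (2020), 110--121.

\bibitem[Ko]{Ko} B.~K\"ock, \emph{Galois structure of Zariski cohomology
for weakly ramified covers of curves}, Amer. J. Math. \textbf{126}
(2004), 1085--1107.

\bibitem[Le]{Le} H.-W.~Leopoldt, \emph{\"Uber die Hauptordnung der
ganzen Elemente eines abelschen Zahlk\"orpers}, J. Reine Angew. Math.
\textbf{201} (1959), 119--149.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Local fields}, Graduate Texts in
Mathematics 67, Springer, 1979.

\bibitem[Th]{Th} L.~Thomas, \emph{On the Galois module structure of
extensions of local fields}, Publ. Math. Besan\c{c}on (2010), 157--194.

\end{thebibliography}

\end{document}
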